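\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sTor}{\mathcal{T}\!or}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dX}{\widehat{X}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
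\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[A short proof of Ito's theorems]{A short proof of Ito's theorems on M-regular $\Q$-twisted sheaves and linear systems on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14K05, 14F17}
\keywords{Abelian variety, M-regularity, Multiplication map, Syzygy}

\begin{document}

\begin{abstract}
A.~Ito obtains criteria for global generation, surjectivity of multiplication maps, property $(N_p)$ and jet ampleness on abelian varieties in terms of M-regular $\Q$-twisted sheaves.
We deduce all of them, in any characteristic, from one vanishing theorem for tensor products, which is proved by a dimension count.
A linear change of variables on $X\times X$ takes the place of Pontrjagin products and cohomological rank functions.
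\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The ground field $\K$ is algebraically closed and of arbitrary characteristic.
Let $X$ be an abelian variety with origin $o$ and dual $\dX$, and write $P_\alpha$ for the line bundle given by $\alpha\in\dX$.
The regularity theory of G.~Pareschi and M.~Popa \cite{PP03} measures the positivity of a coherent sheaf $\calf$ on $X$ by the loci
\[
V^i(\calf)=\{\alpha\in\dX \mid H^i(\calf\otimes P_\alpha)\neq 0\}.
\]
One calls $\calf$ \emph{M-regular} when $\codim V^i(\calf)>i$ for all $i>0$, and \emph{IT(0)} when these loci are empty for all $i>0$.

Z.~Jiang and Pareschi \cite{JP20} give a meaning to these conditions for $\Q$-twisted sheaves $\calf\tw{xl}$, where $l$ denotes the class of an ample line bundle $L$ (see \S\ref{subsec_twist}).
They attach to $l$ a threshold $\beta(l)\in(0,1]$: a rational number $x$ exceeds $\beta(l)$ exactly when the twisted ideal sheaf $\cali_o\tw{xl}$ is IT(0).
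A.~Ito proves the following extension of the criteria in \cite[Theorem 6.3]{PP03} and \cite[Theorem 7.34]{PP11}:

\begin{thm}[{\cite[Theorem 1.2]{Ito22}}]\label{thm_criterion}
Let $L$ be an ample line bundle and $\cale,\calf$ coherent sheaves on $X$, and let $x\geq\beta(l)$ be rational.
\begin{enumerate}
\item The sheaf $\calf$ is globally generated provided that $\calf\tw{-xl}$ is M-regular.
\item The map $H^0(L)\otimes H^0(\calf)\to H^0(L\otimes\calf)$ is surjective provided that $x<1$ and $\calf\tw{-\frac{x}{1-x}l}$ is M-regular.
\item The map $H^0(\cale)\otimes H^0(\calf)\to H^0(\cale\otimes\calf)$ is surjective provided that $\cale$ is locally free and $\cale\tw{-sl}$, $\calf\tw{-tl}$ are M-regular for some $s,t\in\Q_{>0}$ with $\frac{st}{s+t}\geq\beta(l)$.
\end{enumerate}
\end{thm}

Ito gives two applications to linear systems.
The first concerns property $(N_p)$ and its variant $(N_p^r)$, which we recall in \S\ref{subsec_Np}.
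Pareschi \cite{Par00} and Pareschi--Popa \cite{PP04} establish these properties for powers of ample line bundles, and F.~Caucci \cite{Cau20} shows that $(N_p)$ holds if $\cali_o\tw{\frac1{p+2}l}$ is IT(0).
For $p\geq1$, M-regularity is enough:

\begin{thm}[{\cite[Theorem 1.5]{Ito22}}]\label{thm_Np}
Let $p\geq1$ and $r\geq0$ be integers.
An ample line bundle $L$ on $X$ for which $\cali_o\tw{\frac{r+1}{p+r+2}l}$ is M-regular satisfies $(N_p^r)$.
In particular, the M-regularity of $\cali_o\tw{\frac1{p+2}l}$ implies $(N_p)$.
\end{thm}

The second concerns \emph{$k$-jet ampleness}, which means that $H^0(L)$ surjects onto $H^0(L\otimes\calo_X/\cali_{p_1}\cdots\cali_{p_{k+1}})$ for all $p_1,\dots,p_{k+1}\in X$, repetitions being allowed:

\begin{thm}[{\cite[Theorem 1.6]{Ito22}}]\label{thm_jet}
Let $k\geq1$ be an integer.
An ample line bundle $L$ on $X$ for which $\cali_o\tw{\frac1{k+1}l}$ is M-regular is $k$-jet ample.
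\end{thm}

The proofs in \cite{Ito22}, which are the only ones known to us, rest on a large part of the theory.
Theorem \ref{thm_criterion} (1) comes from the continuous global generation of M-regular sheaves \cite[Proposition 2.13]{PP03}.
For (2) and (3), it is applied to a skew Pontrjagin product.
The M-regularity of a twist of this product is checked by means of the transformation formula for cohomological rank functions, the description of M-regularity by the order of vanishing of these functions \cite[Propositions 2.3, 5.3]{JP20}, and the M-regularity of tensor products \cite[Theorem 3.2]{PP11}.
Theorem \ref{thm_Np} needs a further argument with direct images under isogenies.
In characteristic zero, N.~Alvarado and Pareschi \cite{AP24} have since reproved the transformation formula using the theory of semihomogeneous bundles.

\vspace{2mm}
Our purpose is to prove the three theorems without any of these results.
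We say that a sheaf $\calg$ is \emph{almost IT(0)} if
\[
V^1(\calg)\neq\dX\qquad\text{and}\qquad V^i(\calg)=\emptyset\ \text{ for all } i\geq2 .
\]
This notion also extends to twists by classes $\xi,\eta\in\NS(X)_\Q$, and we have:

\begin{thm}\label{thm_tensor}
Let $\calf,\calg$ be coherent sheaves on $X$ such that $\sTor_k(\calf,\calg)$ has finite support for every $k>0$.
If $\calf\tw{\xi}$ is M-regular and $\calg\tw{\eta}$ is almost IT(0), then $(\calf\otimes\calg)\tw{\xi+\eta}$ is IT(0).
\end{thm}

The three parts of Theorem \ref{thm_criterion} are the cases in which $\calg$ is the ideal of a point, the kernel bundle $M_L$, and the ideal of the diagonal of $X\times X$.
A change of variables shows that suitable twists of these three sheaves have support loci of the same codimension.
Theorems \ref{thm_Np} and \ref{thm_jet} follow by multiplying repeatedly by $M_L$ and by ideals of points.
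The proof also gives a little more in Theorem \ref{thm_criterion} (3): instead of the local freeness of $\cale$, it suffices that $\sTor_k(\cale,\calf)$ have finite support for $k>0$.

Besides textbook material, we quote only the two formulas \eqref{eq_Mumford} and \eqref{eq_Mukai} about the Poincar\'e bundle.

\begin{rem}\label{rem_credit}
Several ideas below are borrowed.
The dimension count for Theorem \ref{thm_tensor} is adapted from the proof of \cite[Proposition 3.1]{PP11}, where $\calg$ is an IT(0) bundle.
What we add is that the spare unit of codimension in the definition of M-regularity makes up for a nonempty $V^1(\calg)$.
When $\calg$ is the kernel of a surjection of IT(0) bundles, the theorem can also be derived from that proposition together with \cite[Theorem 2.5]{PP03}.

The isogeny in Proposition \ref{prop_diagonal} is the one in the classical addition formulas for theta functions (see \cite{Koi76}, \cite{Sek76}), and the passage from the origin to the diagonal by the difference map is used for syzygies in \cite{LPP11}.
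Proposition \ref{prop_ML} is a form of \cite[Proposition 8.1]{JP20} and \cite[Proposition 4.1]{Ito22}, with a different proof.
The induction in \S\ref{sec_jet} is Ito's, and \S\ref{sec_Np} follows the plan of \cite{Cau20} and \cite{Ito22}.
\end{rem}

Notation is fixed in \S\ref{sec_prelim}.
Theorem \ref{thm_tensor} and Theorem \ref{thm_criterion} (1) are proved in \S\ref{sec_vanishing}, and the rest of Theorem \ref{thm_criterion} in \S\ref{sec_mult}.
We treat jets in \S\ref{sec_jet} and syzygies in \S\ref{sec_Np}.

\section{Preliminaries}\label{sec_prelim}

From now on $g=\dim X\geq1$, and $L$ is an ample line bundle with class $l$ in the torsion-free group $\NS(X)=\Pic X/\Pic^0X$.
We write $\mu_n$ for multiplication by $n$ and $t_p$ for translation by $p$.
A line bundle $B$ defines a homomorphism $\varphi_B:X\to\dX$, $p\mapsto t_p^*B\otimes B^{-1}$.
If $B$ is ample, then $\varphi_B$ is an isogeny, $B$ is IT(0), and $h^0(B)=(B^g)/g!$ \cite[\S\S6, 8, 16]{Mum70}.

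On $X\times X$ we have the projections $\pr_i$, the classes $l_i=\pr_i^*l$, and the flat morphism $\delta(u,v)=u-v$, whose fiber over $o$ is the diagonal $\Delta$.

\subsection{Syzygies}\label{subsec_Np}

Suppose that $L$ is basepoint free.
Put $W=H^0(L)$, $S=\Sym W$ and $R=\bigoplus_{n\geq0}H^0(L^n)$.
\emph{Property $(N_p^r)$} says that
\[
\Tor_i^S(R,\K)_d=0\qquad\text{for } 0\leq i\leq p \text{ and } d\geq i+r+2,
\]
and $(N_p)$ is $(N_p^0)$.
Let $M_L$ be the kernel of the evaluation map $W\otimes\calo_X\to L$.
Contraction with this map gives exact sequences of vector bundles
\begin{equation}\label{eq_wedge}
0\to\wedge^mM_L\to\wedge^mW\otimes\calo_X\xrightarrow{\ \partial\ }\wedge^{m-1}M_L\otimes L\to0\qquad(m\geq1).
\end{equation}
The Koszul complex computes $\Tor_i^S(R,\K)_{i+h+1}$ as the cokernel of $\partial:\wedge^{i+1}W\otimes H^0(L^h)\to H^0(\wedge^iM_L\otimes L^{h+1})$.
Hence
\begin{equation}\label{eq_Koszul}
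\Tor_i^S(R,\K)_{i+h+1}\hookrightarrow H^1(\wedge^{i+1}M_L\otimes L^h).
\end{equation}

\subsection{The Poincar\'e bundle}

Let $\calp$ be the normalized Poincar\'e bundle on $X\times\dX$, and put $R^j\Phi(\calf)=R^j\pr_{\dX*}(\pr_X^*\calf\otimes\calp)$.
D.~Mumford \cite[\S13]{Mum70} computes
\begin{equation}\label{eq_Mumford}
\mathbf{R}\pr_{X*}\calp\simeq\calo_o[-g],
\end{equation}
where $\calo_o=\calo_X/\cali_o$.
For an isogeny $f:Y\to X$ with dual $\hat f$, S.~Mukai \cite[(3.4)]{Muk81} shows that
\begin{equation}\label{eq_Mukai}
R^j\Phi(f^*\calf)\simeq\hat f_*R^j\Phi(\calf).
\end{equation}

\subsection{Support loci of $\Q$-twisted sheaves}\label{subsec_twist}

For $i\geq1$, set
\[
c_i(\calf)=\codim_{\dX}\bigcup_{j\geq i}V^j(\calf),\qquad\text{where }\codim\emptyset=\infty .
\]
Thus M-regular means $c_i>i$ for all $i\geq1$, IT(0) means $c_1=\infty$, and almost IT(0) means $c_1\geq1$ and $c_2=\infty$.
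By cohomology and base change, the union above equals $\bigcup_{j\geq i}\Supp R^j\Phi(\calf)$.
So \eqref{eq_Mukai} gives $c_i(f^*\calf)=c_i(\calf)$ for every isogeny $f$, as in \cite[Remark 3.2]{Cau20}.

We regard a \emph{$\Q$-twisted sheaf} $\calf\tw{\xi}$ as a pair of a coherent sheaf and a class $\xi\in\NS(X)_\Q$.
Pullbacks act on both entries, and in tensor products the classes are added.
A \emph{model} of $\calf\tw{\xi}$ is a sheaf $f^*\calf\otimes B$, where $f:Y\to X$ is an isogeny and $B$ is a line bundle of class $f^*\xi$.
Since $\mu_n^*\xi=n^2\xi$, we can take $f=\mu_n$ for sufficiently divisible $n$.
Such a $\mu_n$ factors through any given isogeny, so two models have a common pullback up to an element of $\Pic^0X$.
Therefore all models have the same $c_i$.
This defines $c_i(\calf\tw{\xi})$, and with it the three conditions above, in agreement with \cite{JP20}.
These numbers are unchanged under pullback by isogenies and translations.

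The K\"unneth formula gives $V^k(\cale\boxtimes\calf)=\bigcup_{i+j=k}V^i(\cale)\times V^j(\calf)$.
Applying it to models, we see that
\begin{gather}
\text{the external product of two M-regular $\Q$-twisted sheaves is M-regular},\label{eq_box1}\\
c_i(\calf\tw{\xi}\boxtimes\calo_X\tw{yl})=c_i(\calf\tw{\xi})\qquad\text{for } y\in\Q_{>0}.\label{eq_box2}
\end{gather}

The threshold $\beta(l)$ enters only through the next lemma.
It is contained in \cite[Theorem 5.2 and Section 8]{JP20}, and we include a direct proof.

\begin{lem}\label{lem_beta}
Let $x\in\Q_{>0}$.
If $x\geq\beta(l)$, or if $\cali_o\tw{xl}$ is M-regular, then $\cali_o\tw{xl}$ is almost IT(0).
\end{lem}

\begin{proof}
Take a model $\calg=\cali_Z\otimes B$, where $Z=\mu_b^{-1}(o)$ and $B$ has class $b^2xl$.
As $Z$ is finite and $B$ is ample, $c_2(\calg)=\infty$.
This settles the M-regular case.

Let $x\geq\beta(l)$, and suppose that $V^1(\calg)=\dX$.
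Then $R^1\Phi(\calg)$ has positive rank, so $h^1(\mu_n^*\calg)\geq n^{2g}$ for all $n\geq1$ by \eqref{eq_Mukai} and semicontinuity.
Choose an effective divisor $D$ of class $l$ which misses the finite set $\mu_n^{-1}(Z)$.
The sheaf $(\mu_n^*\calg)(D)$ is a model of $\cali_o\tw{(x+\frac1{b^2n^2})l}$, hence IT(0).
Restricting it to $D$, we get
\[
n^{2g}\leq h^1(\mu_n^*\calg)\leq h^0\bigl((\mu_n^*B)(D)|_D\bigr)=h^0(L)\bigl((n^2b^2x+1)^g-(n^2b^2x)^g\bigr)=O(n^{2g-2}),
\]
which is absurd for large $n$.
\end{proof}

\section{Criteria for vanishing and global generation}\label{sec_vanishing}

We obtain Theorem \ref{thm_tensor} by computing the cohomology of one sheaf in two ways.

\begin{proof}[Proof of Theorem \ref{thm_tensor}]
Pass to models by the same $\mu_n$.
This morphism is finite and flat, so the hypothesis on $\sTor_k$ is preserved, and we may assume $\xi=\eta=0$.
Since $\calf$ can be replaced by any $\calf\otimes P_\alpha$, it is enough to prove $H^i(\calf\otimes\calg)=0$ for $i>0$.
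Let $q$ and $\pi$ be the projections of $X\times X\times\dX$ to $X\times X$ and to $\dX$, and put
\[
\calh=q^*(\calf\boxtimes\calg)\otimes(\delta\times\id)^*\calp .
\]

The sheaf $\calh$ is flat over $\dX$, with fiber $(\calf\otimes P_\alpha)\boxtimes(\calg\otimes P_{-\alpha})$ over $\alpha$.
The second factor has cohomology only in degrees $0$ and $1$.
Hence base change and the K\"unneth formula give
\[
\Supp R^j\pi_*\calh\ \subset\ V^j(\calf)\cup\bigl(V^{j-1}(\calf)\cap(-V^1(\calg))\bigr)\qquad(j\geq1).
\]
The right side has codimension at least $j$.
Indeed, $\codim V^j(\calf)>j$, and for the other set we use $\codim V^{j-1}(\calf)\geq j$ if $j\geq2$, and $V^1(\calg)\neq\dX$ if $j=1$.
Thus $H^a(R^j\pi_*\calh)=0$ whenever $a+j>g$, and the Leray spectral sequence yields $H^{g+i}(\calh)=0$ for $i>0$.

On the other hand, \eqref{eq_Mumford} and flat base change along $\delta$ give $\mathbf{R}q_*(\delta\times\id)^*\calp\simeq\calo_\Delta[-g]$.
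By the projection formula,
\[
H^{g+i}(\calh)\simeq\mathbb{H}^i\bigl(X\times X,(\calf\boxtimes\calg)\otimes^{\mathbf L}\calo_\Delta\bigr)\simeq\mathbb{H}^i(X,\calf\otimes^{\mathbf L}\calg).
\]
Apart from $\calf\otimes\calg$, the cohomology sheaves of $\calf\otimes^{\mathbf L}\calg$ lie in negative degrees and have finite support.
So the last group is $H^i(\calf\otimes\calg)$ for $i>0$.
\end{proof}

\begin{cor}\label{cor_ideal}
Let $Z\subset X$ be a closed subscheme and $\calf$ a coherent sheaf such that $\sTor_k(\calf,\calo_Z)$ has finite support for every $k>0$.
If $\calf\tw{\xi}$ is M-regular and $\cali_Z\tw{\eta}$ is almost IT(0), then $(\cali_Z\calf)\tw{\xi+\eta}$ is IT(0).
In particular, if $\xi+\eta=0$, then $H^0(\calf)\to H^0(\calf|_Z)$ is surjective.
\end{cor}

\begin{proof}
We have $\sTor_k(\calf,\cali_Z)\simeq\sTor_{k+1}(\calf,\calo_Z)$ for $k>0$, so $(\calf\otimes\cali_Z)\tw{\xi+\eta}$ is IT(0) by Theorem \ref{thm_tensor}.
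The kernel $\sTor_1(\calf,\calo_Z)$ of the surjection $\calf\otimes\cali_Z\to\cali_Z\calf$ has finite support, and therefore does not affect the higher cohomology of models.
\end{proof}

By Lemma \ref{lem_beta}, the following corollary contains Theorem \ref{thm_criterion} (1).

\begin{cor}\label{cor_gg}
Assume that $\cali_o\tw{xl}$ is almost IT(0).
Then every coherent sheaf $\calf$ with $\calf\tw{-xl}$ M-regular is globally generated.
In particular, $L$ is basepoint free if $x<1$.
\end{cor}

\begin{proof}
By translation, $\cali_p\tw{xl}$ is almost IT(0) for every $p\in X$.
Apply Corollary \ref{cor_ideal} to $Z=\{p\}$.
If $x<1$, we can take $\calf=L$, since the models of $L\tw{-xl}$ are ample line bundles.
\end{proof}

\section{Surjectivity of multiplication maps}\label{sec_mult}

We now compare $\cali_\Delta$ and $M_L$ with $\cali_o$.
The first comparison amounts to diagonalizing a quadratic form in two variables.

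\begin{prop}\label{prop_diagonal}
For $s,t\in\Q_{>0}$ and $i\geq1$, we have
$c_i(\cali_\Delta\tw{sl_1+tl_2})=c_i(\cali_o\tw{\tfrac{st}{s+t}l})$.
\end{prop}

\begin{proof}
Choose $N>0$ such that $a=Nt$ and $b=Ns$ are integers, and consider the isogeny
\[
f:X\times X\to X\times X,\qquad(u,v)\mapsto(v+au,\ v-bu).
\]
Since $\delta\circ f=\mu_{a+b}\circ\pr_1$, we have $f^*\cali_\Delta=\pr_1^*\mu_{a+b}^*\cali_o$.
By the theorem of the cube, $(m\,\pr_1+\pr_2)^*l=m^2l_1+m\lambda+l_2$ for all $m\in\Z$, where $\lambda=(\pr_1+\pr_2)^*l-l_1-l_2$.
Hence
\begin{align*}
f^*(sl_1+tl_2)&=(sa^2+tb^2)\,l_1+(sa-tb)\,\lambda+(s+t)\,l_2\\
&=(a+b)^2\tfrac{st}{s+t}\,l_1+(s+t)\,l_2 .
\end{align*}
Together these say that
\[
f^*\bigl(\cali_\Delta\tw{sl_1+tl_2}\bigr)=\mu_{a+b}^*\bigl(\cali_o\tw{\tfrac{st}{s+t}l}\bigr)\boxtimes\calo_X\tw{(s+t)l},
\]
and \eqref{eq_box2} concludes the proof.
\end{proof}

\begin{prop}\label{prop_ML}
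If $L$ is basepoint free, then $c_i(M_L\tw{\frac{x}{1-x}l})=c_i(\cali_o\tw{xl})$ for all rational $0<x<1$ and all $i\geq1$.
\end{prop}

\begin{proof}
Put $y=\frac{x}{1-x}$, so that $x=\frac{y}{1+y}$.
Choose $n\geq1$ and a line bundle $B$ of class $n^2yl$, and let $\Gamma=\{(nv,v)\mid v\in X\}$ be the preimage of $\Delta$ under $\id\times\mu_n$.
Then
\[
\calg=\cali_\Gamma\otimes(L\boxtimes B)\qquad\text{and}\qquad\calm=\mu_n^*M_L\otimes B
\]
are models of $\cali_\Delta\tw{l_1+yl_2}$ and $M_L\tw{yl}$.
By Proposition \ref{prop_diagonal}, it suffices to prove $c_i(\calg)=c_i(\calm)$.

The direct image under $\pr_2$ of the restriction $L\boxtimes B\to(L\boxtimes B)|_\Gamma$ is the surjection $H^0(L)\otimes B\to\mu_n^*L\otimes B$, and neither sheaf has higher direct images.
Thus $\mathbf{R}\pr_{2*}\calg=\calm$, and so $(0,\alpha)\in V^j(\calg)$ if and only if $\alpha\in V^j(\calm)$.
Moreover, translation by $(nv,v)$ preserves $\Gamma$, whence
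\[
t_{(nv,v)}^*(\calg\otimes P_{(0,\alpha)})\simeq\calg\otimes P_{\psi(v,\alpha)},\qquad\psi(v,\alpha):=(\varphi_L(nv),\ \varphi_B(v)+\alpha).
\]
It follows that $\psi^{-1}(V^j(\calg))=X\times V^j(\calm)$ for every $j$.
Since $\psi:X\times\dX\to\dX\times\dX$ is an isogeny, $V^j(\calg)$ and $V^j(\calm)$ have the same codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion} (2), (3)]
(2) By Lemma \ref{lem_beta}, Corollary \ref{cor_gg} and Proposition \ref{prop_ML}, $L$ is basepoint free and $M_L\tw{\frac{x}{1-x}l}$ is almost IT(0).
As $M_L$ is locally free, Theorem \ref{thm_tensor} gives $H^1(M_L\otimes\calf)=0$.
Now take the cohomology of
\[
0\to M_L\otimes\calf\to H^0(L)\otimes\calf\to L\otimes\calf\to0 .
\]

\noindent
(3) The multiplication map is the restriction of global sections of $\cale\boxtimes\calf$ to $\Delta$.
By \eqref{eq_box1}, $(\cale\boxtimes\calf)\tw{-sl_1-tl_2}$ is M-regular.
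By Lemma \ref{lem_beta} and Proposition \ref{prop_diagonal}, $\cali_\Delta\tw{sl_1+tl_2}$ is almost IT(0).
Finally, $\sTor_k(\cale\boxtimes\calf,\calo_\Delta)$ is the sheaf $\sTor_k(\cale,\calf)$ on $\Delta\simeq X$.
So Corollary \ref{cor_ideal} applies on $X\times X$ whenever these sheaves have finite support for $k>0$, and in particular when $\cale$ is locally free.
\end{proof}

\section{On separation of jets}\label{sec_jet}

The statement on jets is an iteration of Corollary \ref{cor_ideal}.

\begin{proof}[Proof of Theorem \ref{thm_jet}]
Put $x=\frac1{k+1}$ and take $p_1,\dots,p_{k+1}\in X$.
By translation and Lemma \ref{lem_beta}, each $\cali_{p_j}\tw{xl}$ is both M-regular and almost IT(0).
Corollary \ref{cor_ideal} and induction show that $(\cali_{p_1}\cdots\cali_{p_m})\tw{mxl}$ is IT(0) for $2\leq m\leq k+1$.
Since $k\geq1$, we may take $m=k+1$, and we get $H^1(\cali_{p_1}\cdots\cali_{p_{k+1}}\otimes L)=0$.
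\end{proof}

\section{On properties $(N_p)$ and $(N_p^r)$}\label{sec_Np}

In characteristic zero, $\wedge^mM_L$ is a direct summand of $M_L^{\otimes m}$.
The next lemma serves as a substitute in general.
It is a sheaf-theoretic version of an argument of G.~Kempf, for which see \cite[Section 4]{Cau20}.

\begin{lem}\label{lem_wedge}
Let $L$ be basepoint free and $\cale$ a vector bundle with $H^1(M_L^{\otimes j}\otimes\cale)=0$ for $0\leq j\leq m$.
Then $H^1(\wedge^mM_L\otimes\cale)=0$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
The induction hypothesis for $M_L\otimes\cale$ gives $H^1(M_L\otimes\wedge^{m-1}M_L\otimes\cale)=0$, so the multiplication map
\[
W\otimes H^0(\wedge^{m-1}M_L\otimes\cale)\to H^0(\wedge^{m-1}M_L\otimes L\otimes\cale)
\]
is surjective.
For $w\in W$ and a local section $\omega$ of $\wedge^{m-1}M_L$, we have $\partial(w\wedge\omega)=\omega\otimes w$.
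Hence this map factors through
$\partial:\wedge^mW\otimes H^0(\cale)\to H^0(\wedge^{m-1}M_L\otimes L\otimes\cale)$,
which is therefore surjective too.
By \eqref{eq_wedge}, $H^1(\wedge^mM_L\otimes\cale)$ embeds in $\wedge^mW\otimes H^1(\cale)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Np}]
Put $x=\frac{r+1}{p+r+2}<1$ and $y=\frac{x}{1-x}=\frac{r+1}{p+1}$.
By Lemma \ref{lem_beta}, $\cali_o\tw{xl}$ is both M-regular and almost IT(0).
So $L$ is basepoint free by Corollary \ref{cor_gg}, and $M_L\tw{yl}$ has both properties by Proposition \ref{prop_ML}.
Theorem \ref{thm_tensor} and induction now show that $M_L^{\otimes m}\tw{myl}$ is IT(0) for all $m\geq2$.
In particular, it is M-regular for all $m\geq1$.

We claim that
\[
H^1(M_L^{\otimes m}\otimes L^h)=0\qquad\text{for } 0\leq m\leq p+1\text{ and } h\geq r+1 .
\]
This is clear for $m=0$, so let $m\geq1$.
The sheaf in question is a model of
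\[
M_L^{\otimes m}\tw{myl}\otimes\calo_X\tw{(h-my)l},
\]
and $h\geq my$.
If $h>my$, the second factor is IT(0), and Theorem \ref{thm_tensor} gives the claim.
If $h=my$, then $m=p+1$.
Since $p\geq1$, we have $m\geq2$, and the claim was proved above.

By Lemma \ref{lem_wedge} for $\cale=L^h$, we obtain $H^1(\wedge^{i+1}M_L\otimes L^h)=0$ for $0\leq i\leq p$ and $h\geq r+1$.
By \eqref{eq_Koszul}, $L$ satisfies $(N_p^r)$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[AP24]{AP24}
Nelson Alvarado and Giuseppe Pareschi, \emph{Semihomogenous vector bundles, $\Q$-twisted sheaves, duality, and linear systems on abelian varieties}, arXiv:2407.20646, 2024.

\bibitem[Cau20]{Cau20}
Federico Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory \textbf{14} (2020), no.~4, 947--960.

\bibitem[Ito22]{Ito22}
Atsushi Ito, \emph{M-regularity of $\Q$-twisted sheaves and its application to linear systems on abelian varieties}, Trans. Amer. Math. Soc. \textbf{375} (2022). Statements are numbered as in arXiv:2102.12175.

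\bibitem[JP20]{JP20}
Zhi Jiang and Giuseppe Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), no.~4, 815--846.

\bibitem[Koi76]{Koi76}
Shoji Koizumi, \emph{Theta relations and projective normality of abelian varieties}, Amer. J. Math. \textbf{98} (1976), no.~4, 865--889.

\bibitem[LPP11]{LPP11}
Robert Lazarsfeld, Giuseppe Pareschi, and Mihnea Popa, \emph{Local positivity, multiplier ideals, and syzygies of abelian varieties}, Algebra Number Theory \textbf{5} (2011), no.~2, 185--196.

\bibitem[Muk81]{Muk81}
Shigeru Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Mum70]{Mum70}
David Mumford, \emph{Abelian varieties}, Tata Institute of Fundamental Research Studies in Mathematics, vol.~5, Oxford University Press, London, 1970.

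\bibitem[Par00]{Par00}
Giuseppe Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. \textbf{13} (2000), no.~3, 651--664.

\bibitem[PP03]{PP03}
Giuseppe Pareschi and Mihnea Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003), no.~2, 285--302.

\bibitem[PP04]{PP04}
\bysame, \emph{Regularity on abelian varieties II. Basic results on linear series and defining equations}, J. Algebraic Geom. \textbf{13} (2004), no.~1, 167--193.

\bibitem[PP11]{PP11}
\bysame, \emph{Regularity on abelian varieties III: relationship with generic vanishing and applications}, Grassmannians, moduli spaces and vector bundles, Clay Math. Proc., vol.~14, Amer. Math. Soc., Providence, RI, 2011, pp.~141--167.

\bibitem[Sek76]{Sek76}
Tsutomu Sekiguchi, \emph{On projective normality of abelian varieties}, J. Math. Soc. Japan \textbf{28} (1976), no.~2, 307--322.

\end{thebibliography}

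\end{document}
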